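\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The von Neumann inequality for homogeneous polynomials]{Gaussian estimates on the von Neumann inequality for homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_{k,q}(n)$ be the best constant in von Neumann's inequality for $k$-homogeneous polynomials in $n$ commuting operators, relative to the ball of $\ell_q^n$, $2\le q\le\infty$. Galicer, Muro and Sevilla-Peris state that it grows like $n^{(k-2)/2}$, up to a logarithmic factor when $q<\infty$. We give short proofs of the upper bound for all $k$, and of the whole statement, without the logarithm, for $k=3$. For $k\ge4$ we show that their operators are not contractions, so their proof of the lower bound fails. We neither prove nor disprove that bound. We prove lower bounds with exponents $(k-1)/4$ (up to logarithms) and $k/2-2k/\log k$. These improve Dixon's exponent for all even $k$ and for all large $k$, respectively.
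\end{abstract}
\maketitle

\section{Introduction}

Von Neumann \cite{vN} proved that $\|p(T)\|\le\sup_{|z|\le1}|p(z)|$ for every polynomial $p$ and every Hilbert space contraction $T$. And\^o \cite{And} extended this to two commuting contractions, and Varopoulos \cite{Var} showed that it fails for larger tuples.

To measure the failure in a fixed degree $k$, write $\|p\|_q$ for the supremum of $|p|$ on the unit ball of $\ell_q^n$. Let $C_{k,q}(n)$ be the least constant such that
\[
\|p(T_1,\dots,T_n)\|\le C_{k,q}(n)\,\|p\|_q
\]
for all $k$-homogeneous $p$ and all commuting operators with $(\|T_j\|)_j$ in that ball. Dixon \cite{Dix} for $q=\infty$, and Mantero and Tonge \cite{MT} for $2\le q<\infty$, obtained
\begin{equation}\label{old}
n^{\frac12\lfloor\frac{k-1}2\rfloor}\ll C_{k,q}(n)\ll n^{\frac{k-2}2}.
\end{equation}
See \cite{HW} for a recent account of the known constructions. The main theorem of Galicer, Muro and Sevilla-Peris \cite[Theorem 1.1]{GMS} asserts that, for every $k\ge3$,
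\begin{equation}\label{claim}
C_{k,\infty}(n)\sim n^{\frac{k-2}2},\qquad
\frac{n^{\frac{k-2}2}}{\log^{3/q}n}\ll C_{k,q}(n)\ll n^{\frac{k-2}2}\quad(2\le q<\infty).
\end{equation}
Their argument uses Steiner systems, an entropy integral and interpolation.

This note set out to simplify that proof, and \emph{it falls short of \eqref{claim} for $k\ge4$}. In those degrees the argument of \cite{GMS} contains an error: the operators asserted to have norm one have maximal norm $\gg n^{(k-3)/2}$ (Proposition \ref{gap}). We know of no other proof, and we do not know whether the lower bounds in \eqref{claim} hold for $k\ge4$. What we can prove is the following.

\begin{theorem}\label{main}
Let $k\ge3$ and $2\le q\le\infty$. Then
\begin{enumerate}
\item[(i)] $C_{k,q}(n)\ll n^{\frac{k-2}2}$, and $C_{3,q}(n)\sim n^{1/2}$;
\item[(ii)] $C_{k,q}(n)\gg n^{\frac{k-1}4}(\log n)^{-(k-1)^2}$;
\item[(iii)] $C_{k,q}(n)\gg n^{\frac k2-\frac{2k}{\log k}}$.
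\end{enumerate}
\end{theorem}

Part (i) is already contained in \eqref{old}. Our proof follows the ideas of Varopoulos and Dixon and needs none of the three tools above. Parts (ii) and (iii) appear to be new. For $k=4$, part (ii) raises the exponent from $1/2$ to $3/4$, where \eqref{claim} asserts $1$. Part (iii) gives the exponent in \eqref{claim} up to a factor tending to $1$ as $k\to\infty$, whereas \eqref{old} leaves a factor $2$. The theorem is proved in Section \ref{proofs}.

\section{Gaussian multilinear forms}

We write $A\ll B$ if $A\le cB$ with $c$ independent of the dimensions $n$ and $m$, and $A\sim B$ if also $B\ll A$. For matrices, $\|\cdot\|$, $\|\cdot\|_{S_2}$ and $\|\cdot\|_{S_1}$ are the operator, Hilbert--Schmidt and trace norms. The letter $g$ denotes a real standard Gaussian vector.

We use the Gaussian concentration inequality \cite{Led}: if $f$ is $w$-Lipschitz, then $\mathbb P\{f(g)>\E f(g)+wu\}\le e^{-u^2/2}$ for $u\ge0$. The first lemma is the usual net argument behind inequalities of Kahane--Salem--Zygmund type.

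\begin{lemma}\label{net}
Let $F_t$ be an $l$-linear map from a product of complex normed spaces of dimension at most $N$ into a normed space, depending linearly on $t\in\mathbb R^M$. Suppose that
\[
\E\|F_g(x)\|\le\mu\quad\text{and}\quad\|F_t(x)\|\le w\|t\|_2
\]
for all $x$ in the product of the unit balls. Then $(\E\|F_g\|^\nu)^{1/\nu}\le c_{l,\nu}(\mu+w\sqrt N)$ for every $\nu\ge1$.
\end{lemma}

\begin{proof}
Each unit ball has a $\frac1{2l}$-net with at most $(1+4l)^{2N}$ points. Changing one argument at a time shows that $\|F_g\|$ is at most twice the maximum of $\|F_g(x)\|$ over the product of the nets. Put $c^2=4l\log(1+4l)$. Concentration and a union bound give
\[
\mathbb P\{\|F_g\|>2\mu+2w(c\sqrt N+u)\}\le e^{-u^2/2}\qquad(u\ge0).
\]
Integrating this tail proves the lemma.
\end{proof}

Let $\Pi$ be the orthogonal projection of $\mathbb R^{m\times m\times m}$ onto the symmetric tensors, and put $s=m^{-1/2}\Pi g$. Write $\|s\|$ for its norm as a trilinear form on $\ell_2^m$. Lemma \ref{net} with $\mu=w=m^{-1/2}$ gives $\E\|s\|\ll1$. Also $m\sum s_{abc}^2$ is a $\chi^2$ variable with $\binom{m+2}3$ degrees of freedom, so $\sum s_{abc}^2\ge m^2/12$ with probability tending to one. By Markov's inequality, after division by a constant, there is a real symmetric tensor with
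\begin{equation}\label{cubic}
\|s\|\le1,\qquad\sum_{a,b,c}s_{abc}^2\gg m^2.
\end{equation}
This is all that part (i) requires. The rest of the section serves parts (ii) and (iii).

If $B_1,\dots,B_M$ are contractions on $\C^D$ and $X=\sum g_\alpha B_\alpha$, then for every integer $\nu\ge1$
\begin{equation}\label{wick}
\E\|X\|^{2\nu}\le\E\tr(X^*X)^\nu\le D\,\E\Big(\sum_\alpha g_\alpha\Big)^{2\nu}\le D(2\nu M)^\nu .
\end{equation}
The middle step holds because all mixed moments of $g$ are nonnegative.

Next we join several cubic tensors in a cycle. The splitting of matrices by rank in the proof is a device used in \cite{BV} for XOR games.

\begin{lemma}\label{cycle}
Fix $l\ge2$. For large $m$ there are real symmetric tensors $s^1,\dots,s^l$ satisfying \eqref{cubic} whose slices $U^i_a=(s^i_{abc})_{b,c}$ satisfy
\[
\Big(\sum_{a_1,\dots,a_l}\big|\tr(U^1_{a_1}X_1\cdots U^l_{a_l}X_l)\big|^2\Big)^{1/2}\ll(\log m)^{l^2-1}\prod_{i=1}^l\|X_i\|_{S_2}
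\]
for all complex $m\times m$ matrices $X_1,\dots,X_l$.
\end{lemma}

\begin{proof}
Take independent copies $s^i$ of $m^{-1/2}\Pi g$. Let $K_l$ be the supremum of the left side over $\|X_i\|_{S_2}\le1$, and put $K_1=\|s^1\|$. We show that $\E K_l\ll(\log m)^l\,\E K_{l-1}$. Since $2+\dots+l\le l^2-1$, the lemma then follows from Markov's inequality, as \eqref{cubic} did.

Let $\mathcal B_r$ consist of the matrices $r^{-1/2}PQ$, where $P$ is an $m\times r$ and $Q$ an $r\times m$ contraction. Such a matrix has norm at most $r^{-1/2}$ and $S_2$-norm at most $1$. If $\|X\|_{S_2}\le1$, the $j$th singular value of $X$ is at most $j^{-1/2}$. Grouping the indices $r\le j<2r$ therefore writes $X$ as a sum of one element of each $\mathcal B_r$, $r=1,2,4,\dots\le m$. So it suffices to fix $r_1,\dots,r_l$ and bound the expected supremum over $X_i\in\mathcal B_{r_i}$ by a constant times $\E K_{l-1}$. By cyclic symmetry we may assume that $r=r_l$ is the largest of the $r_i$.

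Condition on $s^1,\dots,s^{l-1}$ and define the vector
\[
\Psi(B)=\big(\tr(U^1_{a_1}X_1\cdots X_{l-2}U^{l-1}_{a_{l-1}}B)\big)_{a_1,\dots,a_{l-1}}.
\]
Then $\|\Psi(B)\|_2\le K_{l-1}\|B\|_{S_1}$. For $l=2$ this follows by decomposing $B$ into rank-one matrices, and for $l>2$ from $\|B\|_{S_2}\le\|B\|_{S_1}$. We must estimate the Euclidean norm of
\[
F_g=m^{-1/2}\big(\Psi(X_{l-1}G_cX_l)\big)_{c\le m},
\]
where the $G_c$ are the slices of $\Pi g$. This is a $2l$-linear function of the factors $P_i,Q_i$ of the $X_i$, which range over unit balls of dimension at most $mr$.

Since $\|X_{l-1}G_cX_l\|_{S_1}\le r^{-1/2}\|G_c\|_{S_2}$, we may take $w=K_{l-1}(mr)^{-1/2}$ in Lemma \ref{net}. Removing $\Pi$ can only increase the second moment, so, with $e_{ij}$ the matrix units,
\[
\E\|F_g\|_2^2\le\sum_{i,j}\|\Psi(X_{l-1}e_{ij}X_l)\|_2^2\le K_{l-1}^2\|X_{l-1}\|_{S_2}^2\|X_l\|_{S_2}^2 .
\]
We may thus take $\mu=K_{l-1}$, and Lemma \ref{net} gives the required bound.
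\end{proof}

The last ingredient concerns the exterior algebra $\Lambda(\C^m)$. It has the orthonormal basis $e_I$, $I\subset\{1,\dots,m\}$, and we let $c_I$ be the contraction $h\mapsto e_I\wedge h$. For forms of fixed degree, estimates like the next one appear in \cite{Yang,ACKK}. We need degree proportional to $m$. The proof adapts a rotation argument of Roychowdhury and Vatan \cite{RV} for self-dual codes.

\begin{lemma}\label{wedge}
Let $d\ge2$ be even and $m=kd$. For all complex numbers $t_I$,
\[
\Big\|\sum_{|I|=d}t_Ic_I\Big\|\le2(ek)^{d/4}\|t\|_2 .
\]
\end{lemma}

\begin{proof}
The operators $\gamma_j=c_{\{j\}}+c_{\{j\}}^*$ are anticommuting self-adjoint unitaries. Let $\gamma_I$ be their product over $j\in I$, in increasing order. The sum $\sum t_Ic_I$ is the part of $\Gamma=\sum t_I\gamma_I$ that raises degrees by exactly $d$, so its norm is at most $\|\Gamma\|$.

Let $h$ be a unit vector and $0<\theta<\pi/2$. The operator
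\[
W=\prod_{j=1}^m(\cos\theta+i\sin\theta\;\gamma_j\otimes\gamma_j)=\sum_I(\cos\theta)^{m-|I|}(i\sin\theta)^{|I|}\,\gamma_I\otimes\gamma_I
\]
is unitary. If $|I|=r$, then $\gamma_I^*=i^{r(r-1)}\gamma_I$, and hence
\[
i^r\langle\gamma_Ih,h\rangle^2=i^{r^2}|\langle\gamma_Ih,h\rangle|^2 .
\]
Now $i^{r^2}$ equals $1$ for even $r$ and $i$ for odd $r$. The real part of $\langle W(h\otimes h),h\otimes h\rangle$ is therefore a sum of nonnegative terms, and it is at most $1$. Keeping the terms with $|I|=d$ and choosing $\sin^2\theta=1/k$, we get
\[
\sum_{|I|=d}|\langle\gamma_Ih,h\rangle|^2\le k^{d/2}(1-1/k)^{-(k-1)d/2}\le(ek)^{d/2}.
\]
By Cauchy--Schwarz, the numerical radius of $\Gamma$ is at most $(ek)^{d/4}\|t\|_2$. The norm is at most twice the numerical radius.
\end{proof}

\section{Bounds for the multivariable von Neumann inequality}\label{proofs}

Write $T(z)=\sum z_jT_j$, and $T_J=T_{j_1}\cdots T_{j_k}$ for $J\in\{1,\dots,n\}^k$. Since $C_{k,q}(n)$ is nondecreasing in $n$ and at least $1$, we may take $n$ large. All values of $q$ are handled at once by the following observation.

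\begin{lemma}\label{transfer}
Let $T_1,\dots,T_n$ commute, let $u,v$ be unit vectors and let $2\le q\le\infty$.
\begin{enumerate}
\item[(a)] If the $T_j$ are contractions and $p$ is $k$-homogeneous, then
\[|\langle p(T)u,v\rangle|\le C_{k,q}(n)\,n^{k/2}\|p\|_2 .\]
\item[(b)] If $\|T(z)\|\le L\|z\|_2$ for all $z\in\C^n$, then
\[\sum_J|\langle T_Ju,v\rangle|^2\le C_{k,q}(n)\,n^{k/2}L^{2k}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the definition of $C_{k,q}(n)$ to $n^{-1/q}T$ and use $\|p\|_q\le n^{k/2-k/q}\|p\|_2$. For (b), apply (a) to $T/L$ and $p(z)=\overline{\langle T(\bar z)^ku,v\rangle}$. This polynomial satisfies $\|p\|_2\le L^k$ and $\langle p(T)u,v\rangle=\sum_J|\langle T_Ju,v\rangle|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For the upper bound, write $T_j=\|T_j\|S_j$ with commuting contractions $S_j$, and replace $p$ by $p(\|T_1\|z_1,\dots,\|T_n\|z_n)$. This shows that $C_{k,q}(n)\le C_{k,\infty}(n)$, so let $q=\infty$.

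The symmetric $k$-linear form $\check p$ of $p$ has norm at most $\frac{k^k}{k!}\|p\|_\infty$ on $\ell_\infty^n$, by polarization. With independent uniform vectors $\varepsilon^3,\dots,\varepsilon^k\in\{\pm1\}^n$,
\[
p(T)=\E\Big[\Big(\sum_{i,j}\check p(e_i,e_j,\varepsilon^3,\dots,\varepsilon^k)T_iT_j\Big)T(\varepsilon^3)\cdots T(\varepsilon^k)\Big].
\]
Grothendieck's inequality \cite{Pis} states that $|\sum b_{ij}\langle x_j,y_i\rangle|\le K_G\|b\|$ for vectors in the unit ball of a Hilbert space, where $\|b\|$ is the norm of $b$ as a bilinear form on $\ell_\infty^n$. Taking $x_j=T_jx$ and $y_i=T_i^*y$, we see that the sum in parentheses has norm at most $K_G\|\check p\|$. Moreover $\E\|T(\varepsilon)h\|^2\le n\|h\|^2$ for every $h$. Hence $\|p(T)\|\le K_G\|\check p\|\,n^{(k-2)/2}$.

For the lower bound with $k=3$, take $s$ as in \eqref{cubic} with $m=n$. On the space with orthonormal basis $u,x_1,\dots,x_m,y_1,\dots,y_m,v$ define the Varopoulos operators \cite{Var}
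\begin{equation}\label{var}
T_au=x_a,\qquad T_ax_b=\sum_cs_{abc}y_c,\qquad T_ay_c=\delta_{ac}v,\qquad T_av=0 .
\end{equation}
They commute because $s$ is symmetric, and $\langle T_aT_bT_cu,v\rangle=s_{abc}$. The operator $T(z)$ maps each of the four groups of basis vectors into the span of the next, with norm at most $\|z\|_2$ because $\|s\|\le1$. So $\|T(z)\|\le\|z\|_2$, and Lemma \ref{transfer}(b) gives $C_{3,q}(n)\gg n^{2-3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $l=k-1$ and take $s^1,\dots,s^l$ from Lemma \ref{cycle}. Let $T^i_a$ be the operators \eqref{var} built from $s^i$, acting on the $i$th factor of an $l$-fold tensor product. They are all commuting contractions. Let $\mathbf u=u^{\otimes l}$ and $\mathbf v=v^{\otimes l}$.

Take independent standard Gaussians $g_{j,a}$, for $j\le m^2$ and $a\in\{1,\dots,m\}^l$, and put
\[
A_j=\sum_ag_{j,a}T^1_{a_1}\cdots T^l_{a_l},\qquad\rho=\max_j\|A_j\|.
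\]
Summing \eqref{wick} over $j$, with $D=(2m+2)^l$, $M=m^l$ and $\nu=\lceil\log m\rceil$, gives $(\E\rho^2)^{1/2}\ll m^{l/2}\sqrt{\log m}$.

Consider the $k$-homogeneous polynomial in $km^2$ variables
\[
p(z,X_1,\dots,X_l)=\sum_{j,a}g_{j,a}\,z_j\tr(U^1_{a_1}X_1\cdots U^l_{a_l}X_l).
\]
It is a $k$-linear form on Euclidean spaces of dimension $m^2$. By Lemma \ref{cycle}, Lemma \ref{net} applies with $\mu=w\ll(\log m)^{l^2-1}$. Thus $(\E\|p\|_2^2)^{1/2}\ll m(\log m)^{l^2-1}$.

Read the index $i$ modulo $l$. The coefficient of $z_j\prod_i(X_i)_{c_ib_{i+1}}$ in $p$ is
\[
\varphi_{j,b,c}=\sum_ag_{j,a}\prod_{i=1}^ls^i_{a_ib_ic_i},
\]
and $\E\sum\varphi_{j,b,c}^2\gg m^{2+2l}$ by \eqref{cubic}. Substitute the commuting contractions $A_j/\rho$ for $z_j$, and $T^i_{c_i}T^{i+1}_{b_{i+1}}$ for $(X_i)_{c_ib_{i+1}}$. The monomial above becomes an operator $R$ with $\langle R\mathbf u,\mathbf v\rangle=\varphi_{j,b,c}/\rho$. By Lemma \ref{transfer}(a),
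\[
\sum\varphi_{j,b,c}^2\le C_{k,q}(km^2)\,(km^2)^{k/2}\rho\,\|p\|_2 .
\]
Taking expectations and using Cauchy--Schwarz, we obtain
\[
C_{k,q}(km^2)\gg m^{(2+2l)-k-l/2-1}(\log m)^{-l^2}=m^{l/2}(\log m)^{-l^2}.
\]
Choose $m=\lfloor\sqrt{n/k}\rfloor$ to finish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $d$ be the least even integer for which $K=(ek)^d$ is at least $n^2$, and put $m=kd$. Thus
\begin{equation}\label{size}
m\le\frac{2k\log n}{1+\log k}+2k .
\end{equation}
On $\Lambda(\C^m)$ define $T_j=\sum_{|I|=d}g_{j,I}c_I$, $j\le n$, with independent standard Gaussian coefficients. These operators commute, since forms of even degree do.

Let $L$ be the norm of the linear map $z\mapsto T(z)$ on $\ell_2^n$. We estimate it by Lemma \ref{net}. There are $\binom md\le K$ sets $I$. Applying \eqref{wick}, with $D=2^m$ and $\nu=m$, to the real and imaginary parts of $z$ shows that we may take $\mu\ll\sqrt{mK}$. By Lemma \ref{wedge} we may take $w=2K^{1/4}$, and then $w\sqrt n\le2\sqrt K$. Consequently
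\[
\E L^{2k}\ll(mK)^k=m^k(ek)^m .
\]

Let $u=e_\emptyset$ and $v=e_{\{1,\dots,m\}}$. If $J$ has distinct entries, then
\[
\langle T_Ju,v\rangle=\sum\pm g_{j_1,I_1}\cdots g_{j_k,I_k},
\]
summed over the ordered partitions of $\{1,\dots,m\}$ into sets of size $d$. The terms are orthonormal, so the second moment is $m!/(d!)^k$. This is the largest of at most $(m+1)^k$ multinomial coefficients with sum $k^m$, so it is at least $k^m(m+1)^{-k}$. There are $\gg n^k$ such $J$. Taking expectations in Lemma \ref{transfer}(b) gives
\[
C_{k,q}(n)\gg n^{k/2}e^{-m}m^{-2k}.
\]
By \eqref{size}, this is $\gg n^{\frac k2-\frac{2k}{1+\log k}}(\log n)^{-2k}\gg n^{\frac k2-\frac{2k}{\log k}}$.
\end{proof}

\subsection{The Steiner construction in degree at least four}

The proof in \cite[Section 3]{GMS} takes a family $\mathcal S$ of $\gg n^{k-1}$ subsets of $\{1,\dots,n\}$ of size $k$, called blocks, such that each $(k-1)$-set lies in at most one block. It uses $p=\sum_{J\in\mathcal S}\gamma_Jz_J$ with random signs $\gamma_J$, and sets $\gamma_J=0$ outside $\mathcal S$. On orthonormal vectors $e(j_1,\dots,j_{k-2})$ and $f_i$, the operators are defined by
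\[
T_le(j_1,\dots,j_{k-2})=\sum_i\gamma_{\{i,l,j_1,\dots,j_{k-2}\}}f_i .
\]
Both lower bounds in \eqref{claim} rest on the assertion that $\|T_l\|=1$. This is correct for $k=3$. For $k\ge4$, many basis vectors are sent to the same $\pm f_i$. For example, the blocks $\{1,2,3,4\}$ and $\{1,2,5,6\}$ give $T_1e(3,4)=\pm f_2$ and $T_1e(5,6)=\pm f_2$, so $\|T_1\|\ge\sqrt2$.

\begin{proposition}\label{gap}
For every choice of signs, $\max_l\|T_l\|\gg n^{(k-3)/2}$.
\end{proposition}

\begin{proof}
Each block containing the distinct points $i$ and $l$ contributes a different coordinate $\pm1$ to $T_l^*f_i$. Hence
\[
n^2\max_l\|T_l\|^2\ge\sum_{i\ne l}\|T_l^*f_i\|^2\ge k(k-1)|\mathcal S|\gg n^{k-1}.\qedhere
\]
\end{proof}

Rescaling this part of the operators to make them contractions leaves only the lower bound $n^{1/2}$.

\begin{remark}\rm
For $q=\infty$, changing the operators alone cannot repair the argument. Split each block into its first $\lfloor k/2\rfloor$ elements and the rest, and use the two parts as row and column indices of a matrix $A$ with entries $\gamma_J$. Cauchy--Schwarz gives $\|p(T)\|\le n^{k/2}\|A\|$ for all commuting contractions.

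Each row and column of $A$ has at most $\Delta=n^{\lfloor(k-1)/2\rfloor}$ nonzero entries. For independent signs, the matrix Khintchine inequality \cite[Theorem 4.1.1]{Tro} bounds the expected norm of such a matrix by $(2\Delta\log D)^{1/2}$, where $D$ is the number of rows plus columns. The Bohnenblust--Hille inequality \cite{BH} says that the $\ell_{2k/(k+1)}$-norm of the coefficients is $\ll\|p\|_\infty$, so $\|p\|_\infty\gg n^{\frac k2-\frac1{2k}}$. Therefore, with probability tending to one,
\[
\sup_T\frac{\|p(T)\|}{\|p\|_\infty}\ll n^{\frac12\lfloor\frac{k-1}2\rfloor+\frac1{2k}}\log n,
\]
which is $o(n^{(k-2)/2})$ for every $k\ge4$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{And} T. And\^o, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) 24 (1963), 88--90.
\bibitem{ACKK} E. Anschuetz, C.-F. Chen, B. Kiani and R. King, \emph{Strongly interacting fermions are non-trivial yet non-glassy}, arXiv:2408.15699.
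\bibitem{BH} H. F. Bohnenblust and E. Hille, \emph{On the absolute convergence of Dirichlet series}, Ann. of Math. 32 (1931), 600--622.
\bibitem{BV} J. Bri\"et and T. Vidick, \emph{Explicit lower and upper bounds on the entangled value of multiplayer XOR games}, Comm. Math. Phys. 321 (2013), 181--207.
\bibitem{Dix} P. G. Dixon, \emph{The von Neumann inequality for polynomials of degree greater than two}, J. London Math. Soc. (2) 14 (1976), 369--375.
\bibitem{GMS} D. Galicer, S. Muro and P. Sevilla-Peris, \emph{Asymptotic estimates on the von Neumann inequality for homogeneous polynomials}, arXiv:1504.05547. All our references are to the arXiv text.
\bibitem{HW} M. Hartz and Y. Wang, \emph{On the Schur--Agler norm}, arXiv:2602.14047.
\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.
\bibitem{MT} A. M. Mantero and A. Tonge, \emph{Banach algebras and von Neumann's inequality}, Proc. London Math. Soc. (3) 38 (1979), 309--334.
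\bibitem{vN} J. von Neumann, \emph{Eine Spektraltheorie f\"ur allgemeine Operatoren eines unit\"aren Raumes}, Math. Nachr. 4 (1951), 258--281.
\bibitem{Pis} G. Pisier, \emph{Grothendieck's theorem, past and present}, Bull. Amer. Math. Soc. 49 (2012), 237--323.
\bibitem{RV} V. P. Roychowdhury and F. Vatan, \emph{Bounds for weight distribution of weakly self-dual codes}, arXiv:math/0104016.
\bibitem{Tro} J. A. Tropp, \emph{An introduction to matrix concentration inequalities}, Found. Trends Mach. Learn. 8 (2015), 1--230.
\bibitem{Var} N. Th. Varopoulos, \emph{On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory}, J. Funct. Anal. 16 (1974), 83--100.
\bibitem{Yang} C. N. Yang, \emph{Some properties of the reduced density matrix}, J. Math. Phys. 4 (1963), 418--419.
\end{thebibliography}

\end{document}
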